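\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\subG}{\mathsf{subG}}
\newcommand{\thetals}{\hat\theta^{\mathsf{ls}}}

\title{A Short Proof of the Rate of Estimation of Monge Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"utter, Mao, Rigollet and Robeva showed that least squares estimates a Monge
matrix under sub-Gaussian noise at the minimax rate, up to a logarithmic factor.
We give a short, self-contained proof of their theorem, with a slightly smaller
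logarithmic factor. At each scale, the Haar coefficients of a Monge matrix all
have the same sign, and a telescoping sum bounds their total. This fact and a
thresholding of the noise replace the spectral estimates, metric entropy and
chaining used in earlier proofs. The argument also proves a conjecture of the
same authors: for pre-Monge matrices, global least squares achieves the rate
without any prior bound on the variation of the signal.
\end{abstract}

\section{Introduction}

The mixed differences of a matrix $\theta\in\R^{n_1\times n_2}$ are the numbers
\[
(\Delta\theta)_{i,j}=\theta_{i,j}+\theta_{i+1,j+1}-\theta_{i,j+1}-\theta_{i+1,j},
\qquad 1\le i<n_1,\quad 1\le j<n_2 .
\]
The matrix is \emph{Monge} if they are all nonpositive and \emph{anti-Monge} if
they are all nonnegative. It is \emph{pre-Monge}, or \emph{pre-anti-Monge}, if it
has the corresponding property after its rows and columns are reordered. These
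matrices are classical in combinatorial optimization~\cite{BKR}.

H\"utter, Mao, Rigollet and Robeva~\cite{HMRR} studied the recovery of such a
matrix from a noisy copy. Their main theorem, \cite[Theorem~1]{HMRR}, bounds the
error of the least-squares estimator over the cone of anti-Monge matrices. The
cone is unbounded, so a proof must control both the size of the estimator and
its correlation with the noise. We show that one elementary inequality in the
Haar basis serves both purposes.

\subsection{Haar coefficients and telescoping}

The idea is already visible for a nondecreasing vector. Cut it into $2^a$ blocks
of equal length and form the normalized block sums $B_1\le\dots\le B_{2^a}$. Up
to a factor $\sqrt2$, the Haar coefficients at this scale are the increments
$B_2-B_1$, $B_4-B_3$, and so on. They are nonnegative, and adding the omitted
increments shows that their sum is at most $B_{2^a}-B_1$. This is a linear form
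in the original vector, and its Euclidean norm is $\sqrt2$ at every scale. Hence,
within the monotone cone, the $\ell^1$ norm of a whole level of coefficients is
controlled by the $\ell^2$ distance to the signal and the range of the signal.
The same reasoning applies to anti-Monge matrices, with mixed differences in
place of increments.

\subsection{Our contribution}

Theorem~\ref{thm:upper} below contains \cite[Theorem~1]{HMRR} in full. It covers
all dimensions and all sub-Gaussian noise matrices, with possibly dependent
entries, and it holds both in expectation and with probability $1-e^{-n_1}$. The
factor $\log(n_1)^{1/3}\log(n_2)^{2/3}$ of~\cite{HMRR}, where $n_1\ge n_2$, is
reduced to $\log n_2$. The proof, in Sections~\ref{sec:struct}--\ref{sec:noise},
consists of the telescoping inequality, one Gaussian integral and three
elementary sums. It invokes no result from empirical process theory.

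Theorem~\ref{thm:perm} extends the bound to pre-anti-Monge matrices and proves
the conjecture stated after \cite[Theorem~3]{HMRR}. For completeness we also
include the lower bound of~\cite{HMRR}, for which we claim no novelty. We do not
revisit the polynomial-time estimators that~\cite{HMRR} proposes for the permuted
model.

\subsection{Related work}

We describe the earlier proofs and the sources of our ingredients.

\paragraph{Shape-constrained estimation.}
The proof in~\cite{HMRR} expands the noise in the singular vectors of $\Delta$.
It bounds entrywise variances by trigonometric sums, introduces a weight matrix
matched to these variances, and estimates the mixed differences of the weights.
The resulting Gaussian width becomes a risk bound through Chatterjee's
variational formula~\cite{Cha}, the majorizing measure theorem and generic
chaining~\cite{Tal}. We keep two ideas from that proof: frequencies are split
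along a hyperbola, and positivity turns an $\ell^1$ norm into a linear form, to
which Cauchy--Schwarz applies. Fang, Guntuboyina and Sen~\cite{FGS} obtain the
same exponent for the closely related class of entirely monotone functions under
Gaussian noise. Their proof rests on metric entropy bounds for multivariate
distribution functions~\cite{BGL}. Ortelli and van de Geer~\cite{OvdG} use
projection arguments to study least squares penalized by $\|\Delta\theta\|_1$;
their worst-case exponent is $5/8$ rather than $2/3$. The general principle that
sign constraints can act as an $\ell^1$ penalty appears in~\cite{Mei,SH}.

\paragraph{Wavelet thresholding.}
Levelwise $\ell^1$ bounds on the wavelet coefficients of a function of bounded
variation are classical~\cite{DJ}. Thresholds that grow like the square root of
the distance to a critical level were used by Delyon and Juditsky~\cite{DeJu},
and tensor-product bases by Neumann and von Sachs~\cite{NvS}. In those works
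thresholding defines the estimator, whereas here it is applied only to the noise,
inside the proof. Lemma~\ref{lem:noise} combines the Gaussian linearization used
in~\cite{HKZ} with a weighted sum over subsets, as in model selection~\cite{BM}.

\paragraph{Latent permutations.}
As in~\cite{FMR,HMRR}, we handle unknown permutations by a union bound. The
restriction on the variation in~\cite{HMRR} can be dropped because our
telescoping inequality allows a reference matrix outside the cone.

\medskip
\noindent\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$, $x_+=\max(x,0)$ and $x\wedge x'=\min(x,x')$. The
relation $x\lesssim x'$ means $x\le Cx'$, and $C$ always denotes a universal
constant. For matrices, $\langle\cdot,\cdot\rangle$ is the entrywise inner
product, $\|\cdot\|_F$ is the associated norm, and $\|\cdot\|_1$ is the sum of
the absolute values of the entries. Throughout, $N=n_1n_2$ and, after transposing
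if necessary, $n_1\ge n_2$.

\section{Anti-Monge matrix estimation}

A change of sign exchanges Monge and anti-Monge matrices, so we work with the
closed convex cone $\cM=\{\theta\in\R^{n_1\times n_2}:\Delta\theta\ge0\}$. For an
arbitrary matrix $A$, define its \emph{variation} by
\[
V(A)=\max_{i,k,j,\ell}\,\bigl|A_{i,j}+A_{k,\ell}-A_{i,\ell}-A_{k,j}\bigr| .
\]
This is a seminorm. It is unchanged when rows or columns are permuted or
repeated, it does not increase on passing to a submatrix, and
$V(A)\le2\|A\|_F$ by Cauchy--Schwarz. Up to sign, each expression in the maximum
is the sum of $\Delta A$ over a rectangle. Therefore
\begin{equation}\label{eq:V}
V(A)=\|\Delta A\|_1\qquad\text{whenever $A$ is anti-Monge}.
\end{equation}
On $\cM$, our definition thus agrees with the one in~\cite{HMRR}, namely
$V(\theta)=\theta_{1,1}+\theta_{n_1,n_2}-\theta_{n_1,1}-\theta_{1,n_2}$.

For a random matrix or vector $\eps$, we write $\eps\sim\subG(\sigma^2)$ if
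$\E e^{\langle\eps,A\rangle}\le e^{\sigma^2\|A\|_F^2/2}$ for every deterministic
$A$ of the same size. This property does not depend on the choice of orthonormal
basis. Given an observation $y$, the least-squares estimator $\thetals$ is the
point of $\cM$ closest to $y$ in Frobenius norm.

\begin{theorem}\label{thm:upper}
Let $y=\theta^*+\eps$ with $\theta^*\in\cM$ and $\eps\sim\subG(\sigma^2)$. Then
\[
\frac1{n_1n_2}\|\thetals-\theta^*\|_F^2\lesssim
\left[\frac{\sigma^2}{n_2}
+\Bigl(\frac{\sigma^2V(\theta^*)}{n_1n_2}\Bigr)^{2/3}\log n_2\right]\wedge\sigma^2 ,
\]
both with probability at least $1-e^{-n_1}$ and in expectation.
\end{theorem}

Since $\log n_2\le\log(n_1)^{1/3}\log(n_2)^{2/3}$, this implies
\cite[Theorem~1]{HMRR}. Apart from the logarithm, the rate cannot be improved.

\begin{theorem}[{\cite[Theorem~2]{HMRR}}]\label{thm:lower}
Let $y=\theta^*+\eps$, where the entries of $\eps$ are independent
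$\cN(0,\sigma^2)$ variables. For every $V_0\ge0$ and every estimator
$\tilde\theta$,
\[
\sup_{\theta^*\in\cM,\ V(\theta^*)\le V_0}
\frac1{n_1n_2}\E\|\tilde\theta-\theta^*\|_F^2\gtrsim
\left[\frac{\sigma^2}{n_2}+\Bigl(\frac{\sigma^2V_0}{n_1n_2}\Bigr)^{2/3}\right]
\wedge\sigma^2 .
\]
\end{theorem}

\section{Pre-anti-Monge matrix estimation}

For a pair $\pi=(\pi_1,\pi_2)$ of permutations of $[n_1]$ and $[n_2]$, let
$\cM(\pi)$ be the cone obtained from $\cM$ by permuting rows according to $\pi_1$
and columns according to $\pi_2$. The pre-anti-Monge matrices form the closed set
$\bar\cM=\bigcup_\pi\cM(\pi)$.

\begin{theorem}\label{thm:perm}
Let $y=\mu+\eps$ with $\mu\in\bar\cM$ and $\eps\sim\subG(\sigma^2)$. Let
$\hat\theta$ be any estimator with values in $\bar\cM$ such that
$\|y-\hat\theta\|_F\le\|y-\mu\|_F$. For every $s\ge0$, with probability at least
$1-e^{-s}$,
\[
\frac1{n_1n_2}\|\hat\theta-\mu\|_F^2\lesssim
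\left(\left[\frac{\sigma^2\log(en_1)}{n_2}
+\Bigl(\frac{\sigma^2V(\mu)}{n_1n_2}\Bigr)^{2/3}\log n_2\right]\wedge\sigma^2\right)
+\frac{\sigma^2s}{n_1n_2}.
\]
The bound without the last term holds in expectation.
\end{theorem}

The theorem applies to least squares over $\{\theta\in\bar\cM:V(\theta)\le V_0\}$
when $V(\mu)\le V_0$, which is the estimator of \cite[Theorem~3]{HMRR}. It
applies equally to least squares over all of $\bar\cM$, as conjectured there.

The choice $s=n_1\log n_1$ gives the confidence level $1-n_1^{-n_1}$ used
in~\cite{HMRR}. The last term is then absorbed by the square bracket, and also by
the cap $\sigma^2$ if $n_2\ge\log n_1$. Some such condition is needed for the cap
at this confidence level. Indeed, for $n_2=1$ the least-squares estimator is $y$,
and a $\chi^2_{n_1}$ variable exceeds $Cn_1$ with probability $e^{-O(n_1)}$,
which is much larger than $n_1^{-n_1}$.

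\section{Proofs}

Dividing the data by $\sigma$, we assume from now on that $\sigma=1$.

\subsection{A structural lemma}\label{sec:struct}

Suppose in this subsection that $n_1=2^{L_1}$ and $n_2=2^{L_2}$. For
$a\in[L_1]$, cut $[n_1]$ into consecutive intervals $I_{a,1},\dots,I_{a,2^a}$ of
equal length. The Haar vectors
\[
\psi_{a,i}=\frac{\mathbf 1_{I_{a,2i}}-\mathbf 1_{I_{a,2i-1}}}{\sqrt{2n_12^{-a}}},
\qquad a\in[L_1],\quad i\in[2^{a-1}],
\]
together with a constant unit vector, form an orthonormal basis of $\R^{n_1}$.
Define $\tilde I_{b,j}$ and $\tilde\psi_{b,j}$ likewise in dimension $n_2$. The
outer products of the two bases form an orthonormal basis of
$\R^{n_1\times n_2}$, in which $n_1+n_2-1$ elements have a constant factor. The
others fall into \emph{levels} $(a,b)\in[L_1]\times[L_2]$. The $2^{a+b-2}$
coefficients of $\theta$ at level $(a,b)$ are
\[
(H_{a,b}\theta)_{i,j}=\psi_{a,i}^\top\,\theta\,\tilde\psi_{b,j},
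\qquad i\in[2^{a-1}],\quad j\in[2^{b-1}].
\]

\begin{lemma}\label{lem:haar}
For every $\theta\in\cM$, every $\mu\in\R^{n_1\times n_2}$ and every level $(a,b)$,
\[
\|H_{a,b}\theta\|_1\le\|\theta-\mu\|_F+\tfrac12\sqrt{N2^{-a-b}}\;V(\mu).
\]
\end{lemma}

\begin{proof}
Each block $I_{a,i}\times\tilde I_{b,j}$ has $w=N2^{-a-b}$ entries. For a matrix
$A$, let $B(A)$ be the $2^a\times2^b$ matrix of its block sums divided by
$\sqrt w$. Then $\|B(A)\|_F\le\|A\|_F$ by Cauchy--Schwarz. Moreover,
$\sqrt w\,B(A)$ is a sum of $w$ submatrices of $A$, one for each position inside
a block. Hence $V(B(A))\le\sqrt w\,V(A)$, and $B(\theta)$ is anti-Monge.

By definition, $2(H_{a,b}\theta)_{i,j}=(\Delta B(\theta))_{2i-1,2j-1}$.
Using~\eqref{eq:V}, the triangle inequality for $V$ and $V\le2\|\cdot\|_F$, we get
\begin{align*}
2\|H_{a,b}\theta\|_1\le\|\Delta B(\theta)\|_1=V(B(\theta))
&\le V(B(\theta-\mu))+V(B(\mu))\\
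&\le2\|\theta-\mu\|_F+\sqrt w\,V(\mu).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Our only probabilistic tool is the following lemma, proved in
Section~\ref{sec:noise}.

\begin{lemma}\label{lem:noise}
Let $\xi\sim\subG(1)$ be a vector in $\R^d$, let $\lambda_1,\dots,\lambda_d\ge0$,
and set $R=\bigl(\sum_i(|\xi_i|-\lambda_i)_+^2\bigr)^{1/2}$. Then
\[
\langle\xi,x\rangle\le R\|x\|_2+\sum_i\lambda_i|x_i|\quad\text{for all }x\in\R^d,
\qquad\text{and}\qquad
\log\E e^{R^2/4}\le\sqrt2\sum_ie^{-\lambda_i^2/4}.
\]
\end{lemma}

In Section~\ref{sec:width} we combine the two lemmas to obtain the next bound,
valid for all $n_1\ge n_2$. The present proof needs only the case $\theta'=\mu$;
the general case is used for Theorem~\ref{thm:perm}.

\begin{proposition}\label{prop:width}
Let $\eps\sim\subG(1)$, fix $\mu\in\R^{n_1\times n_2}$, and set
\[
K=\bigl(NV(\mu)^2\bigr)^{1/3},\qquad r=n_1+K\log n_2 .
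\]
There is a random variable $R\ge0$ with $\log\E e^{R^2/4}\lesssim r$ such that,
for all $t\ge0$ and all $\theta,\theta'\in\cM$ within Frobenius distance $t$ of
$\mu$,
\[
\langle\eps,\theta-\theta'\rangle\lesssim(R+\sqrt r)\,t+r .
\]
\end{proposition}

Take $\mu=\theta^*$, and let $t=\|\thetals-\theta^*\|_F$ and $\rho=r\wedge N$.
The theorem asserts that $t^2\lesssim\rho$. Expanding
$\|y-\thetals\|_F^2\le\|y-\theta^*\|_F^2$ gives
\begin{equation}\label{eq:basic}
t^2\le2\langle\eps,\thetals-\theta^*\rangle .
\end{equation}
If $r\le N$, Proposition~\ref{prop:width} yields $t^2\lesssim(R+\sqrt r)t+r$, and
so $t^2\lesssim R^2+r$. If $r>N$, we take $R=\|\eps\|_F$ instead. Then
\eqref{eq:basic} gives $t\le2R$, and Lemma~\ref{lem:noise} with zero thresholds
gives $\log\E e^{R^2/4}\le\sqrt2N$. In both cases,
\begin{equation}\label{eq:final}
t^2\lesssim R^2+\rho,\qquad\log\E e^{R^2/4}\le C\rho .
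\end{equation}
By Jensen's inequality, $\E R^2\le4C\rho$. By Markov's inequality,
$R^2\le4(C\rho+s)$ with probability at least $1-e^{-s}$. Taking $s=n_1\le\rho$
finishes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:width}}\label{sec:width}

\paragraph{Reduction to powers of two.}
Let $n_1'\in[n_1,2n_1)$ and $n_2'\in[n_2,2n_2)$ be powers of two. In
$\theta,\theta'$ and $\mu$, duplicate each of the first $n_1'-n_1$ rows, placing
the copy next to the original, and treat the columns likewise. In $\eps$, put
zeros in the new positions. This preserves the anti-Monge property, the
sub-Gaussian property, $V(\mu)$ and $\langle\eps,\theta-\theta'\rangle$. Distances
at most double, and $r$ changes by a bounded factor. We may therefore assume that
$n_1=2^{L_1}$ and $n_2=2^{L_2}$.

\paragraph{Choice of thresholds.}
Define the real number $m\ge0$ by $2^m=1+K$. We apply Lemma~\ref{lem:noise} to the
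vector of Haar coefficients of $\eps$. The $n_1+n_2-1$ basis elements with a
constant factor get threshold zero, and those at level $(a,b)$ get threshold
\[
\lambda_{a,b}=3\sqrt{(a+b-m)_+}\,.
\]
Write $z=a+b-m$, so that $e^{-\lambda_{a,b}^2/4}\le4^{-z_+}$. For each of the
$L_2$ values of $b$, the values of $z$ are spaced one apart. Summing first over
$a$ therefore gives
\begin{align}
\sum_{a,b}2^{a+b}e^{-\lambda_{a,b}^2/4}
&\le2^m\sum_{a,b}2^{-|z|}\lesssim L_2\,2^m,\label{eq:s1}\\
\sum_{a,b}\lambda_{a,b}\,2^{-(a+b)/2}
&=3\cdot2^{-m/2}\sum_{a,b}\sqrt{z_+}\,2^{-z/2}\lesssim L_2\,2^{-m/2}.\label{eq:s2}
\end{align}
Since $m\ge0$ and $L_2\le L_1=\log_2n_1$, we also have
\begin{equation}\label{eq:s3}
\sum_{a,b}\lambda_{a,b}\le3L_1^2\sqrt{2L_1}\lesssim\sqrt{n_1}.
\end{equation}

\paragraph{Bounding the inner product.}
By~\eqref{eq:s1}, the variable $R$ of Lemma~\ref{lem:noise} satisfies
\[
\log\E e^{R^2/4}\lesssim n_1+n_2+L_2(1+K)\lesssim r .
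\]
Next, $\sqrt N\,V(\mu)=K^{3/2}$, so Lemma~\ref{lem:haar} applied to $\theta$ and to
$\theta'$ gives
\[
\|H_{a,b}(\theta-\theta')\|_1\le2t+K^{3/2}\,2^{-(a+b)/2}.
\]
As $\|\theta-\theta'\|_F\le2t$, Lemma~\ref{lem:noise}, \eqref{eq:s2}
and~\eqref{eq:s3} show that
\[
\langle\eps,\theta-\theta'\rangle
\le2Rt+\sum_{a,b}\lambda_{a,b}\bigl(2t+K^{3/2}\,2^{-(a+b)/2}\bigr)
\lesssim(R+\sqrt{n_1})\,t+\frac{L_2K^{3/2}}{\sqrt{1+K}} .
\]
The last term is at most $L_2K\lesssim r$, and $n_1\le r$.\qed

\subsection{Proof of Lemma~\ref{lem:noise}}\label{sec:noise}

The first claim follows from $|\xi_i|\le(|\xi_i|-\lambda_i)_++\lambda_i$ and
Cauchy--Schwarz. For the second, fix $S\subseteq[d]$, and let $g$ be a standard
Gaussian vector in $\R^S$ independent of $\xi$. Integrating in the two possible
orders, we find
\[
\E e^{\|\xi_S\|_2^2/4}=\E e^{\langle\xi_S,g\rangle/\sqrt2}
\le\E e^{\|g\|_2^2/4}=2^{|S|/2}.
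\]
For the random set $S=\{i:|\xi_i|>\lambda_i\}$ we have
$R^2\le\sum_{i\in S}(\xi_i^2-\lambda_i^2)$. Summing over all possible sets gives
\[
\E e^{R^2/4}\le\sum_{S\subseteq[d]}2^{|S|/2}\prod_{i\in S}e^{-\lambda_i^2/4}
=\prod_{i=1}^d\bigl(1+\sqrt2\,e^{-\lambda_i^2/4}\bigr),
\]
and the claim follows from $\log(1+u)\le u$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We follow the construction of~\cite{HMRR}. If the parameter set contains a
$k$-dimensional Euclidean cube of side $1/8$, then the minimax risk in
$\|\cdot\|_F^2$ is $\gtrsim k$. Indeed, under the uniform prior on its vertices,
the coordinates along the edges form $k$ independent copies of the problem
$\cN(0,1)$ versus $\cN(1/8,1)$, which has positive Bayes risk.

Matrices with constant rows have zero variation and form a subspace of $\cM$ of
dimension $n_1$, so the risk is $\gtrsim n_1$. It remains to show that it is
$\gtrsim\kappa$, where $\kappa=(NV_0^2)^{1/3}\wedge N$, and we may assume
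$\kappa\ge1$. Put $k_1=\lfloor\kappa\rfloor\wedge n_1$,
$k_2=\lfloor\kappa/k_1\rfloor\le n_2$ and $k=k_1k_2\in[\kappa/2,\kappa]$. Cut the
matrix into a $k_1\times k_2$ grid of blocks, each with at least $N/(4k)$
entries. For $\tau\in[-1,1]^{k_1\times k_2}$, let $\theta^\tau$ equal
$V_0(4uv+\tau_{u,v})/(8k)$ on block $(u,v)$.

The mixed differences of $\theta^\tau$ vanish except at the fewer than $k$ places
where four blocks meet, and there they lie in $[0,V_0/k]$. Hence
$\theta^\tau\in\cM$ and $V(\theta^\tau)\le V_0$. These matrices fill a
$k$-dimensional rectangular box whose sides have length at least
$\frac{V_0}{4k}\sqrt{N/(4k)}\ge1/8$, because $k^3\le NV_0^2$.\qed

\subsection{Proof of Theorem~\ref{thm:perm}}

Let $r$ be as in Proposition~\ref{prop:width}. Permuting rows and columns affects
neither $V(\mu)$ nor the sub-Gaussian property. The proposition therefore holds
for each cone $\cM(\pi)$, with the same $r$ and some variable $R_\pi$.

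Let $\theta^\pi$ be the point of $\cM(\pi)$ closest to $\mu$, and write
$\theta^\pi-\mu=\|\theta^\pi-\mu\|_F\,U_\pi$ with $\|U_\pi\|_F=1$. The matrix
$U_\pi$ is deterministic, so $\zeta_\pi=\langle\eps,U_\pi\rangle\sim\subG(1)$, and
Lemma~\ref{lem:noise} gives $\log\E e^{\zeta_\pi^2/4}\le\sqrt2$. Set
$R=\max_\pi\max(R_\pi,|\zeta_\pi|)$. Bounding the maximum of the exponentials by
their sum, we obtain
\[
\log\E e^{R^2/4}\le\log(2\,n_1!\,n_2!)+Cr\lesssim r',
\qquad\text{where } r'=r+n_1\log n_1 .
\]
Now let $t=\|\hat\theta-\mu\|_F$, and choose $\pi$ with $\hat\theta\in\cM(\pi)$.
By the definition of $\theta^\pi$, we have $\|\theta^\pi-\mu\|_F\le t$. Arguing as
for~\eqref{eq:basic}, and applying the proposition to $\hat\theta$ and
$\theta^\pi$, we get
\[
t^2\le2\langle\eps,\hat\theta-\theta^\pi\rangle+2\langle\eps,\theta^\pi-\mu\rangle
\lesssim(R+\sqrt r)\,t+r .
\]
Thus $t^2\lesssim R^2+r'$. If $r'>N$, we use $R=\|\eps\|_F$ instead, as in
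Section~\ref{sec:upper}. In both cases \eqref{eq:final} holds with
$\rho=r'\wedge N$, and the inequalities of Jensen and Markov give the two
assertions.\qed

\end{document}
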